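# A short proof of the variational formulas for directed polymer and percolation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the variational formulas of Georgiou, Rassoul-Agha and Seppäläinen for the point-to-level free energy of directed polymers and the time constant of last-passage percolation. The cocycle formula, together with a minimizer, comes from averaging the finite-volume free energies and observing that a certain convex set of potentials is closed in $L^1$. Separating a potential from this set gives the formula in terms of measures and the existence of the limit. All temperatures are treated at once. Beyond basic measure theory, only Birkhoff's ergodic theorem and the Hahn–Banach theorem are used.

**Contents.** 1. Introduction. 2. Free energy in positive and zero temperature. 3. Cocycle variational formula. 4. Variational formula in terms of measures. 5. Potentials that depend on several steps.

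## 1. Introduction

The free energy of a polymer and the time constant of last-passage percolation are limits that can rarely be computed. Georgiou, Rassoul-Agha and Seppäläinen [5] describe them in two ways, for any dimension, any finite set of steps and an ergodic environment.

(a) The limit is a minimum over centered stationary cocycles [5, Theorem 3.2].

(b) The limit is a supremum over invariant measures on environments and steps, with an entropy penalty in positive temperature [5, Theorems 7.2 and 7.5].

The purpose of this paper is to prove (a), (b) and the existence of the limit by a short direct argument. The point-to-point and Busemann function results of [5] are not considered.

**Example 1.1.** In the corner growth model, paths start at $0\in\mathbb Z^2$, take steps $e_1$ or $e_2$, and collect weights $\omega_x$. Suppose the weights are stationary, ergodic, integrable and bounded below. For $h\in\mathbb R^2$ the results read
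$$
\lim_{n\to\infty}\frac1n\max_{x_{0,n}}\Big\{\sum_{k=0}^{n-1}\omega_{x_k}+h\cdot x_n\Big\}
=\min_F\ \operatorname*{ess\,sup}_\omega\ \max_{i=1,2}\{\omega_0+h_i+F(\omega,0,e_i)\}
=\sup_\mu E^\mu[\omega_0+h\cdot Z].
$$
Here $F$ is a cocycle as in Definition 3.1, and $\mu$ is the law of an environment and a step $Z$ as in Section 4. △

The proof is organized around one convex set $\mathcal A$. It consists of the potentials whose one-step free energy can be made nonpositive by adding a centered cocycle. With $G_n$ the $n$-step free energy of a potential $V$, formula (a) follows from three facts.

(i) If $V-\lambda\in\mathcal A$, then $\limsup G_n/n\le\lambda$. The proof rounds the endpoint of the path to one of finitely many rays.

(ii) $\mathcal A$ is closed in $L^1$. The proof is that of the projection theorem in Hilbert space.

(iii) $V-G_n/n\in\mathcal A$ for every $n$. This is one application of convexity.

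For (b), we observe that a linear functional that separates a potential from $\mathcal A$ is already an invariant measure with a bounded density.

**Overview of related literature.** Formulas of this kind originate in the homogenization work [11, 12] and in Rosenbluth's thesis [17]. Related formulas are in [13] for first-passage percolation and in [7] for paths of unrestricted length. In [5] the zero-temperature formulas are derived from the positive-temperature results of Rassoul-Agha, Seppäläinen and Yilmaz [15, 16].

The simplest earlier proof of (a) that we know is the one in [16]. Its zero-temperature form is presented in [18]. It has four parts:

- existence of the limit, from Kingman's subadditive ergodic theorem and approximation by rational directions [14, Theorem 2.2];
- a two-sided uniform ergodic theorem for cocycles [6, Theorem A.3];
- near-minimizers obtained from a generating function, with a lemma on the integrability of their gradients;
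- a separate weak convergence argument for the minimizer, which must overcome the lack of weak compactness in $L^1$.

Formula (b) rests on the minimax argument of [15].

None of these results is used below. The one-sided bound (i) replaces the uniform ergodic theorem. The near-minimizers in (iii) are gradients of integrable functions from the outset. Fact (ii) produces the minimizer and also lets one separation do the work of both the minimax argument and the subadditive theory.

Several ideas are borrowed.

- The circular chain of inequalities in Section 4, and the change of measure in Lemma 4.3, follow [11, 17, 15].
- Lemma 3.3 begins with the ergodic theorem along rays, as does [8, Appendix B]. Its rounding step is a stripped-down form of [14, Lemma 2.9].
- Cesàro averages of free energy increments go back to Kingman [9], and appear in work on Busemann functions [3, 5, 8].
- Obtaining almost sure limits from convex combinations is the idea of Komlós [10] and Delbaen and Schachermayer [4, Lemma A1.1]. A Hilbert space version is in [1], and Burkholder [2] applied Komlós's theorem to subadditive processes.
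- Removing the mean of a limiting cocycle, as at the end of Lemma 3.4, is also a step in [15, 16].

The contribution of this paper is the reduction of the theorems to (i)–(iii) and a separation, with short proofs of each.

**Organization of the paper.** Section 2 sets up the model. Section 3 proves (a). Section 4 proves (b) and the existence of the limit. Section 5 extends Section 4 to potentials that depend on several steps, which is the generality of (b) in [5].

**Notation and conventions.** We write $x_{0,n}=(x_0,\dots,x_n)$ for a path and $z_k=x_k-x_{k-1}$ for its steps. Also $a^\pm=\max(\pm a,0)$, and $\beta^{-1}=0$ when $\beta=\infty$. Examples and remarks end with △. The two outside results are used in the following forms.

*Birkhoff's theorem.* The averages of a stationary sequence $(Y_k)$ with $E[Y_0^-]<\infty$ converge almost surely to a limit with mean $E[Y_0]\in(-\infty,\infty]$.

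*Hahn–Banach theorem.* Let $\mathcal A$ be a nonempty closed convex subset of $L^1$ of a finite measure, and let $W_0\in L^1\setminus\mathcal A$. Then some $\rho\in L^\infty$ satisfies $\sup_{W\in\mathcal A}\int\rho W<\int\rho W_0$.

## 2. Free energy in positive and zero temperature

Let $\mathcal R\subset\mathbb Z^d$ be a finite set of steps, not all zero. Let $p$ be a strictly positive probability vector on $\mathcal R$, and let $\mathcal G$ be the group generated by $\mathcal R$. The group acts on a probability space $(\Omega,\mathfrak S,\mathbb P)$ by measure-preserving maps $T_x$, and the action is assumed ergodic. No topology on $\Omega$ is needed. Write $L^1$ for the space of functions $W:\Omega\times\mathcal R\to\mathbb R$ with $\|W\|_1=\mathbb E\sum_z|W(\omega,z)|<\infty$.

**Definition 2.1.** An integrable function $U$ on $\Omega$ is in *class $\mathcal L$* if for every nonzero $z\in\mathcal R$,
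$$
\lim_{\varepsilon\searrow0}\ \limsup_{n\to\infty}\ \max_{y\in\mathcal G:\,|y|\le n}\ \frac1n\sum_{0\le k\le\varepsilon n}|U(T_{y+kz}\omega)|=0\qquad\mathbb P\text{-a.s.}\tag{2.1}
$$

Fix $\beta\in(0,\infty]$ and a potential $V$ such that
$$
V\in L^1\quad\text{and}\quad V^-(\cdot,z)\in\mathcal L\ \text{ for each }z\in\mathcal R.\tag{2.2}
$$
In [5, Theorem 3.2] the potential is $V(\omega,z)=V_0(\omega,z)+h\cdot z$, with $h\in\mathbb R^d$ and each $V_0(\cdot,z)\in\mathcal L$. Such a $V$ satisfies (2.2), so we do not display the tilt $h$.

Set $G_0=0$. For $n\ge1$ define
$$
G_n=\beta^{-1}\log\sum_{x_{0,n}}\Big(\prod_{k=1}^np(z_k)\Big)\exp\Big\{\beta\sum_{k=0}^{n-1}V(T_{x_k}\omega,z_{k+1})\Big\}\qquad(\beta<\infty),\tag{2.3}
$$
$$
G_n=\max_{x_{0,n}}\ \sum_{k=0}^{n-1}V(T_{x_k}\omega,z_{k+1})\qquad(\beta=\infty),\tag{2.4}
$$
where paths start at $x_0=0$ and have steps in $\mathcal R$. Each $G_n$ is integrable.

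**Theorem 2.2.** *The limit $g=\lim_{n\to\infty}G_n/n$ exists $\mathbb P$-a.s. and is a constant in $(-\infty,\infty]$.*

This is proved in Section 4 and is not used in any argument before then.

To treat all temperatures together, define for $a\in\mathbb R^{\mathcal R}$
$$
\Phi(a)=\beta^{-1}\log\sum_zp(z)e^{\beta a_z}\quad(\beta<\infty),\qquad\qquad\Phi(a)=\max_za_z\quad(\beta=\infty).
$$
The function $\Phi$ is convex and nondecreasing, $\Phi(0)=0$, and $\Phi(a+t)=\Phi(a)+t$ for constants $t$. In particular it is 1-Lipschitz in the maximum norm. With $c=\beta^{-1}\log(1/\min_zp(z))$,
$$
a_z\le\Phi(a)+c\qquad\text{for all }z\in\mathcal R.\tag{2.5}
$$
For $W\in L^1$, let $\Phi(W)$ be the random variable $\Phi(W(\omega,\cdot))$. For a function $f$ on $\Omega$, let $\nabla f(\omega,z)=f(T_z\omega)-f(\omega)$. Splitting off the first step of the path gives
$$
G_{n+1}-G_n=\Phi(V+\nabla G_n).\tag{2.6}
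$$

Put $\underline g=\liminf G_n/n$ and $\overline g=\limsup G_n/n$. By (2.5) and (2.6),
$$
G_{n+1}(\omega)\ge G_n(T_z\omega)+V(\omega,z)-c.\tag{2.7}
$$
Hence $\overline g\ge\overline g\circ T_z$. The two sides have the same law, so they are equal a.s., and $\overline g$ is a.s. constant by ergodicity. The same holds for $\underline g$. Iterating (2.7) and applying Birkhoff's theorem to $T_z$ shows that $\underline g>-\infty$.

## 3. Cocycle variational formula

**Definition 3.1.** A *stationary cocycle* is a measurable function $F:\Omega\times\mathcal G^2\to\mathbb R$ such that, almost surely and for all $w,x,y\in\mathcal G$,
$$
F(\omega,w+x,w+y)=F(T_w\omega,x,y),\qquad F(\omega,w,x)+F(\omega,x,y)=F(\omega,w,y).
$$
The linear space $\mathcal K_0$ consists of the stationary cocycles for which every $F(x,y)=F(\cdot,x,y)$ is integrable with mean zero.

When a cocycle is added to a potential, it stands for the function $(\omega,z)\mapsto F(\omega,0,z)$. In this sense $\nabla f\in\mathcal K_0$ for integrable $f$, the cocycle being $f(T_y\omega)-f(T_x\omega)$.

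**Theorem 3.2.** *Assume (2.2) and let $0<\beta\le\infty$. Then*
$$
g=\inf_{F\in\mathcal K_0}\ \mathbb P\text{-}\operatorname*{ess\,sup}_\omega\ \Phi(V+F),\tag{3.1}
$$
*and the infimum is attained.*

We prove this with $\overline g$ in place of $g$. Define
$$
\mathcal A=\{W\in L^1:\ \Phi(W+F)\le0\ \text{ a.s. for some }F\in\mathcal K_0\}.
$$
This set is convex. If $W\in\mathcal A$, then $\mathcal A$ contains every $W'\in L^1$ with $W'\le W$.

**Lemma 3.3.** *If $\lambda\in\mathbb R$ and $V-\lambda\in\mathcal A$, then $\overline g\le\lambda$.*

*Proof.* Take $F\in\mathcal K_0$ with $\Phi(V+F)\le\lambda$ a.s. Applying this bound one step at a time, starting from the last, shows that the $n$-step free energy of $V+F$ is at most $n\lambda$. Along a path the values of $F$ add up to $F(0,x_n)$. Therefore
$$
G_n\le n\lambda+\max_{x\in D_n}\{-F(0,x)\},\tag{3.2}
$$
where $D_n$ is the set of sums of $n$ steps. We show that the last term is at most $o(n)$.

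*Step 1: rays.* For each $v\in\mathcal G$,
$$
m^{-1}F(0,mv)\to0\quad\text{a.s. as }m\to\infty.\tag{3.3}
$$
Indeed, Birkhoff's theorem for $T_v$ gives a limit $\phi$ with $\mathbb E\phi=0$. For $z\in\mathcal R$, additivity gives
$$
F(z,z+mv)-F(0,mv)=F(mv,mv+z)-F(0,z).
$$
The right side is bounded in $L^1(\mathbb P)$. Dividing by $m$ yields $\phi\circ T_z=\phi$ a.s., so $\phi=0$ by ergodicity.

*Step 2: rounding.* By (2.5),
$$
F(\omega,y,y+z)\le U(T_y\omega),\qquad\text{where }U=\lambda^++c+\max_zV^-(\cdot,z)\in\mathcal L.
$$
Fix $N\in\mathbb N$ and let $m=\lceil n/N\rceil$. Write $x\in D_n$ as $\sum_{z\ne0}a_zz$ with integers $0\le a_z\le n$, and put $v=\sum_{z\ne0}\lceil a_z/m\rceil z$. The coefficients of $v$ lie in $\{0,\dots,N\}$, so $v$ belongs to a finite set $Q_N$ that does not depend on $n$ or $x$.

One can walk from $x$ to $mv$ along one straight segment for each nonzero $z$. This segment has $m\lceil a_z/m\rceil-a_z\le n/N$ steps. The walk stays within distance $Cn$ of the origin, for any fixed integer $C\ge2\sum_z|z|$. Since $-F(0,x)=F(x,mv)-F(0,mv)$,
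$$
\max_{x\in D_n}\{-F(0,x)\}\le\max_{v\in Q_N}|F(0,mv)|+\sum_{z\ne0}\ \max_{|y|\le Cn}\ \sum_{0\le k\le n/N}U(T_{y+kz}\omega).\tag{3.4}
$$
Divide by $n$, let $n\to\infty$, and then let $N\to\infty$. The first term on the right vanishes by (3.3), and the second by (2.1). ∎

**Lemma 3.4.** *$\mathcal A$ is closed in $L^1$.*

*Proof.* Let $W$ be in the closure of $\mathcal A$, and choose $W_k\in\mathcal A$ with $\sum_k\|W_k-W\|_1<\infty$. The random variables $r_n=\sum_{k\ge n}\max_z|W_k(\cdot,z)-W(\cdot,z)|$ are integrable and decrease to $0$ a.s. The sets
$$
\mathcal C_n=\{F\in\mathcal K_0:\ \Phi(W+F)\le r_n\text{ a.s.}\}
$$
are convex and decreasing. They are nonempty because $W_n\in\mathcal A$ and $\Phi$ is 1-Lipschitz. By (2.5), every $F\in\mathcal C_1$ satisfies $F(0,z)\le D$, where $D=r_1+c+\max_z|W(\cdot,z)|$ is integrable.

*Step 1: an almost sure limit.* For $F\in\mathcal C_1$ put
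$$
u_F(\omega,z)=e^{(F(\omega,0,z)-D(\omega))/2}\in(0,1],\qquad J(F)=\|u_F\|_2^2=\mathbb E\sum_zu_F(\omega,z)^2.
$$
The numbers $j_n=\inf_{\mathcal C_n}J$ are nondecreasing and bounded by $|\mathcal R|$. Pick $F_n\in\mathcal C_n$ with $J(F_n)\le j_n+1/n$. Note that $u_Fu_{F'}=u_{(F+F')/2}^2$. For $k\ge n$ the midpoint of $F_n$ and $F_k$ lies in $\mathcal C_n$, so
$$
\|u_{F_n}-u_{F_k}\|_2^2=J(F_n)+J(F_k)-2J\big(\tfrac12(F_n+F_k)\big)\le j_k-j_n+2/n.
$$
Thus $u_{F_n}$ converges in $L^2$, and a subsequence converges a.s. Along it, $F_n(0,z)$ converges a.s. to a limit $F(0,z)\in[-\infty,D]$ for each $z\in\mathcal R$.

*Step 2: centering.* Apply Fatou's lemma to $D-F_n(0,z)\ge0$, which has mean $\mathbb ED$. This shows that $F(0,z)$ is integrable and
$$
\mathbb EF(0,z)\ge0.\tag{3.5}
$$
Since $\mathcal R$ generates $\mathcal G$, each $F_n(x,y)$ is a finite sum of terms $\pm F_n(T_w\omega,0,z)$, and the pattern of the sum depends only on $x$ and $y$. So along the subsequence $F_n$ converges a.s. to an integrable stationary cocycle $F$. By continuity, $\Phi(W+F)\le0$ a.s.

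The cocycle $\bar F(x,y)=F(x,y)-\mathbb EF(x,y)$ lies in $\mathcal K_0$, and $\bar F(0,z)\le F(0,z)$ by (3.5). Hence $\Phi(W+\bar F)\le0$ a.s., and $W\in\mathcal A$. ∎

*Proof of Theorem 3.2.* By Lemma 3.3, the essential supremum in (3.1) is at least $\overline g$ for every $F\in\mathcal K_0$. If $\overline g=\infty$, every $F$ is therefore a minimizer. If $\overline g<\infty$, it remains to show that $V-\overline g\in\mathcal A$.

Let $f_n=n^{-1}\sum_{j=0}^{n-1}G_j$, which is integrable. By convexity and (2.6),
$$
\Phi(V+\nabla f_n)\le\frac1n\sum_{j=0}^{n-1}\Phi(V+\nabla G_j)=\frac1n\sum_{j=0}^{n-1}(G_{j+1}-G_j)=\frac{G_n}n.\tag{3.6}
$$
Thus $V-G_n/n\in\mathcal A$. This computation applies equally to the truncation $V\wedge k$, whose free energy satisfies $G_n^{(k)}\le\min(G_n,nk)$. Consequently
$$
V\wedge k-\max\big(\overline g,\ G^{(k)}_n/n\big)\in\mathcal A.
$$
As $n\to\infty$, the maximum converges to $\overline g$ a.s. and boundedly. Lemma 3.4 gives $V\wedge k-\overline g\in\mathcal A$. Letting $k\to\infty$ and using Lemma 3.4 again gives $V-\overline g\in\mathcal A$. ∎

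## 4. Variational formula in terms of measures

Denote a point of $\Omega\times\mathcal R$ by $(\omega,Z)$, and the $\Omega$-marginal of a probability measure $\mu$ on this space by $\mu_0$. Let $\mathcal M$ be the set of $\mu$ such that $\mu_0\ll\mathbb P$, $E^\mu[V^-]<\infty$, and
$$
E^\mu[f(T_Z\omega)]=E^\mu[f(\omega)]\quad\text{for all bounded measurable }f.\tag{4.1}
$$
Write $\mu(d\omega,z)=\mu_0(d\omega)\,q(\omega,z)$, where $q(\omega,\cdot)$ is a probability vector for each $\omega$. Set
$$
H(\mu)=E^\mu\Big[\log\frac{q(\omega,Z)}{p(Z)}\Big],\qquad\Psi(\mu)=E^\mu[V]-\beta^{-1}H(\mu).
$$
The entropy $H(\mu)$ lies between $0$ and $\log(1/\min_zp(z))$, so $\Psi(\mu)\in(-\infty,\infty]$. The set $\mathcal M$ contains $\mathbb P\otimes p$.

**Theorem 4.1.** *Assume (2.2) and let $0<\beta\le\infty$. Then*
$$
g=\sup_{\mu\in\mathcal M}\big\{E^\mu[V]-\beta^{-1}H(\mu)\big\}.\tag{4.2}
$$
*The supremum is unchanged if $d\mu_0/d\mathbb P$ is required to be bounded.*

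**Lemma 4.2.** *If $\lambda\in\mathbb R$ and $V-\lambda\notin\mathcal A$, then $\Psi(\mu)>\lambda$ for some $\mu\in\mathcal M$ with bounded density.*

*Proof.* By Lemma 3.4 and the Hahn–Banach theorem, there is a bounded $\rho$ on $\Omega\times\mathcal R$ with
$$
\alpha:=\sup_{W\in\mathcal A}\ \mathbb E\sum_z\rho W\ <\ \mathbb E\sum_z\rho\,(V-\lambda).\tag{4.3}
$$
The strict inequality forces $\rho\ne0$. Since $\mathcal A$ contains every nonpositive $W\in L^1$ and $\alpha<\infty$, we have $\rho\ge0$. Scale $\rho$ so that $\mu(d\omega,z)=\rho(\omega,z)\,\mathbb P(d\omega)$ is a probability measure.

For bounded $f$ and all $t\in\mathbb R$ we have $t\nabla f\in\mathcal A$, by taking $F=-t\nabla f$. Hence $E^\mu[\nabla f]=0$, which is (4.1). As $\rho$ is bounded, $V$ is $\mu$-integrable, and so $\mu\in\mathcal M$.

By (4.3) it suffices to show that $\alpha\ge\beta^{-1}H(\mu)$. For $\beta=\infty$ this holds because $0\in\mathcal A$. For $\beta<\infty$ and $0<\varepsilon<1$, the bounded function
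$$
W_\varepsilon(\omega,z)=\beta^{-1}\log\Big(\varepsilon+(1-\varepsilon)\frac{q(\omega,z)}{p(z)}\Big)
$$
satisfies $\Phi(W_\varepsilon)=0$, so it lies in $\mathcal A$. Thus $\alpha\ge E^\mu[W_\varepsilon]\ge\beta^{-1}\big(H(\mu)+\log(1-\varepsilon)\big)$. Let $\varepsilon\searrow0$. ∎

**Lemma 4.3.** *$\underline g\ge\Psi(\mu)$ for every $\mu\in\mathcal M$.*

*Proof.* Draw $\omega$ from $\mu_0$ and start a walk at $X_0=0$. Given $\omega$ and the past, let its next step $Z_{k+1}=X_{k+1}-X_k$ have law $q(T_{X_k}\omega,\cdot)$. Call the resulting probability measure $\nu$. By (4.1), the Markov chain $(T_{X_k}\omega,Z_{k+1})$ is stationary with marginal $\mu$. Put
$$
Y=V-\beta^{-1}\log(q/p),\qquad S_n=\sum_{k=0}^{n-1}Y(T_{X_k}\omega,Z_{k+1}),
$$
with $Y=V$ when $\beta=\infty$. Since $Y^-\le V^-+c$, Birkhoff's theorem shows that $S_n/n$ converges $\nu$-a.s. to a limit with mean $\Psi(\mu)$.

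If $\beta=\infty$, then $S_n\le G_n$. If $\beta<\infty$, the factors $q$ cancel in the conditional expectation, and $E^\nu[e^{\beta S_n}\mid\omega]\le e^{\beta G_n(\omega)}$. Hence
$$
\nu(S_n>G_n+\sqrt n)\le e^{-\beta\sqrt n},
$$
and the Borel–Cantelli lemma applies. In both cases $\lim S_n/n\le\liminf G_n/n$ holds $\nu$-a.s. Because $\mu_0\ll\mathbb P$, the right side is $\nu$-a.s. equal to the constant $\underline g$. Take expectations. ∎

*Proof of Theorems 2.2 and 4.1.* Let $M$ be the supremum in (4.2), and let $M_b$ be the supremum over measures with bounded density. For any real $\lambda<\overline g$, Lemma 3.3 gives $V-\lambda\notin\mathcal A$, and then Lemma 4.2 gives $M_b>\lambda$. Together with Lemma 4.3,
$$
\overline g\le M_b\le M\le\underline g.
$$
So all four are equal, and $M\ge\Psi(\mathbb P\otimes p)>-\infty$. ∎

**Remark 4.4.** Class $\mathcal L$ entered only in (3.4), and only through $V^-$. Neither the finiteness of $g$ nor the absence of loops was assumed. △

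## 5. Potentials that depend on several steps

Formula (b) is stated in [5] for potentials on $\Omega\times\mathcal R^\ell$ with any $\ell\ge0$. Section 4 is the case $\ell=1$. It also contains the case $\ell=0$. There the invariant measures of [5] are the $\Omega$-marginals of measures that satisfy (4.1), and their entropy is the infimum of $H$ over such extensions.

Now let $\ell\ge2$. Assume that each $V(\cdot,z_{1,\ell})$ is integrable and has negative part in $\mathcal L$. Define $G_n$ as in (2.3)–(2.4), using paths of $n+\ell-1$ steps and the summands $V(T_{x_k}\omega,z_{k+1,k+\ell})$, $0\le k<n$. Define $\mathcal M$ as before, for measures on $\Omega\times\mathcal R^\ell$, with (4.1) replaced by
$$
E^\mu[f(T_{Z_1}\omega,Z_{2,\ell})]=E^\mu[f(\omega,Z_{1,\ell-1})]\quad\text{for all bounded measurable }f.\tag{5.1}
$$
Let $q(\omega,z_{1,\ell-1},\cdot)$ be the conditional law of $Z_\ell$ given $(\omega,Z_{1,\ell-1})$, and let $H(\mu)=E^\mu[\log(q/p(Z_\ell))]$. These are the forms of the invariance and the entropy given in [5, Proposition 7.1(a.iv) and Remark 7.4].

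**Theorem 5.1.** *With these definitions, Theorems 2.2 and 4.1 hold for every $\ell\ge2$.*

*Proof.* Inequality (2.7) holds with $-\max_{z_{1,\ell}}|V(\omega,z_{1,\ell})|$ in place of $V(\omega,z)$. So $\underline g$ and $\overline g$ are again constants.

Let $\mathcal S=\mathcal R^{\ell-1}$. Give $\Gamma=\mathcal G\times\mathcal S$ the directed edges $(x,z_{1,\ell-1})\to(x+z_1,z_{2,\ell})$. A lattice path becomes a directed path in $\Gamma$, located at $(x_k,z_{k+1,k+\ell-1})$ at time $k$. From any vertex one can reach some vertex with any prescribed second coordinate. Since $\mathcal R$ generates $\mathcal G$, any two vertices have a common descendant.

Cocycles $F(\omega,u,u')$ are now indexed by $u,u'\in\Gamma$. They are additive, and stationary under translations of the first coordinate. Let $\mathcal K_0$ consist of the integrable ones with $\mathbb EF((x,s),(y,s))=0$ for all $x,y,s$. Write $F(\omega,s,z)$ for the value on the edge out of $(0,s)$ that appends the step $z$. Define $\mathcal A$ by requiring
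$$
\Phi\big(W(\omega,s,\cdot)+F(\omega,s,\cdot)\big)\le0\quad\text{a.s., for all }s\in\mathcal S.
$$
Finally, let $G_n^s$ be the free energy with $z_{1,\ell-1}=s$ fixed and the corresponding factors $p$ omitted. Then
$$
\max_sG_n^s-(\ell-1)c\le G_n\le\max_sG_n^s.\tag{5.2}
$$
It suffices to carry over the four lemmas.

*Lemma 3.3.* Fix $s$. Bound (3.2) holds for $G_n^s$, with the maximum of $-F((0,s),u)$ taken over the endpoints $u=(x_n,z_{n+1,n+\ell-1})$. Take $U=\lambda^++c+\max_{z_{1,\ell}}V^-(\cdot,z_{1,\ell})$.

Round $x_{n+\ell-1}$ to $mv$ as in Step 2, with $n+\ell-1$ in place of $n$. Extend the lattice path by the straight segments to $mv$, and then by the steps $s$. This gives a directed path in $\Gamma$ from $u$ to $(mv,s)$. Its edges are based at $x_n,\dots,x_{n+\ell-2}$ and at the sites of the segments.

So (3.4) holds with $F((0,s),(mv,s))$ in place of $F(0,mv)$, and with the extra term $(\ell-1)\max_{|y|\le C(n+\ell-1)}U(T_y\omega)$. The extra term is $o(n)$ by (2.1). Step 1 applies to the centered cocycle $(x,y)\mapsto F((x,s),(y,s))$. Conclude with (5.2).

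*Lemma 3.4.* The setup and Step 1 are unchanged, with sums and maxima over $(s,z)$. They give an a.s. limit in $[-\infty,\infty)$ on every edge.

Extend any edge out of $(0,s)$ to a directed path that ends at some $(x,s)$. The sum of $F_n$ along this path has mean zero, and each term is bounded above by a shift of $D$. By Fatou's lemma the limiting sum has nonnegative mean, so each limiting term is integrable. Since any two vertices have a common descendant, $F_n$ converges along the subsequence to an integrable stationary cocycle $F$ on $\Gamma$.

By additivity and stationarity, $b(x)=\mathbb EF((0,s),(x,s))$ is independent of $s$ and additive in $x$. For $s=(z,\dots,z)$, the vertices $(0,s)$ and $(z,s)$ are joined by an edge, so Fatou's lemma gives $b(z)\ge0$. Thus $F((x,s),(y,s'))-b(y-x)$ lies in $\mathcal K_0$ and is at most $F$ on every edge, as required.

*Lemma 4.2.* The proof is the same with $(\omega,s)$ in place of $\omega$. For bounded $f$ on $\Omega\times\mathcal S$, the cocycles $f(T_y\omega,s')-f(T_x\omega,s)$ lie in $\mathcal K_0$ and yield (5.1).

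*Lemma 4.3.* Draw $(\omega,Z_{1,\ell-1})$ from its law under $\mu$, and use $q$ to generate the later steps. By (5.1), the chain $(T_{X_k}\omega,Z_{k+1,k+\ell})$ is stationary with marginal $\mu$. Conditionally on $\omega$ and $Z_{1,\ell-1}=s$, the comparison with $S_n$ holds for $G_n^s$. By (5.2), $G_n^s\le G_n+(\ell-1)c$, and the constant does not affect the limit.

The chain $\overline g\le M_b\le M\le\underline g$ now follows as in Section 4. Moreover $M>-\infty$, because $\mathbb P\otimes p^{\otimes\ell}\in\mathcal M$. ∎

## References

[1] M. Beiglböck, W. Schachermayer, B. Veliyev. A short proof of the Doob–Meyer theorem. *Stochastic Process. Appl.* 122 (2012), 1204–1209.

[2] D. L. Burkholder. Contribution to the discussion of J. F. C. Kingman, Subadditive ergodic theory. *Ann. Probab.* 1 (1973), 883–909.

[3] M. Damron, J. Hanson. Busemann functions and infinite geodesics in two-dimensional first-passage percolation. *Comm. Math. Phys.* 325 (2014), 917–963.

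[4] F. Delbaen, W. Schachermayer. A general version of the fundamental theorem of asset pricing. *Math. Ann.* 300 (1994), 463–520.

[5] N. Georgiou, F. Rassoul-Agha, T. Seppäläinen. Variational formulas and cocycle solutions for directed polymer and percolation models. *Comm. Math. Phys.* 346 (2016), 741–779. arXiv:1311.3016.

[6] N. Georgiou, F. Rassoul-Agha, T. Seppäläinen, A. Yilmaz. Ratios of partition functions for the log-gamma polymer. *Ann. Probab.* 43 (2015), 2282–2331. arXiv:1303.1229.

[7] C. Janjigian, S. Nurbavliyev, F. Rassoul-Agha. A shape theorem and a variational formula for the quenched Lyapunov exponent of random walk in a random potential. *Ann. Inst. Henri Poincaré Probab. Stat.* 58 (2022). arXiv:2006.10871.

[8] C. Janjigian, F. Rassoul-Agha. Busemann functions and Gibbs measures in directed polymer models on $\mathbb Z^2$. *Ann. Probab.* 48 (2020), 778–816. Appendix numbering as in arXiv:1810.03580.

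[9] J. F. C. Kingman. The ergodic theory of subadditive stochastic processes. *J. Roy. Statist. Soc. Ser. B* 30 (1968), 499–510.

[10] J. Komlós. A generalization of a problem of Steinhaus. *Acta Math. Acad. Sci. Hungar.* 18 (1967), 217–229.

[11] E. Kosygina, F. Rezakhanlou, S. R. S. Varadhan. Stochastic homogenization of Hamilton–Jacobi–Bellman equations. *Comm. Pure Appl. Math.* 59 (2006), 1489–1521.

[12] E. Kosygina, S. R. S. Varadhan. Homogenization of Hamilton–Jacobi–Bellman equations with respect to time-space shifts in a stationary ergodic medium. *Comm. Pure Appl. Math.* 61 (2008), 816–847.

[13] A. Krishnan. Variational formula for the time constant of first-passage percolation. *Comm. Pure Appl. Math.* 69 (2016), 1984–2012.

[14] F. Rassoul-Agha, T. Seppäläinen. Quenched point-to-point free energy for random walks in random potentials. *Probab. Theory Related Fields* 158 (2014), 711–750. arXiv:1202.2584.

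[15] F. Rassoul-Agha, T. Seppäläinen, A. Yilmaz. Quenched free energy and large deviations for random walks in random potentials. *Comm. Pure Appl. Math.* 66 (2013), 202–244. arXiv:1104.3110.

[16] F. Rassoul-Agha, T. Seppäläinen, A. Yilmaz. Variational formulas and disorder regimes of random walks in random potentials. *Bernoulli* 23 (2017), 405–431. arXiv:1410.4474.

[17] J. M. Rosenbluth. *Quenched large deviations for multidimensional random walk in random environment: a variational formula.* Ph.D. thesis, New York University, 2006.

[18] T. Seppäläinen. Variational formulas, Busemann functions, and fluctuation exponents for the corner growth model with exponential weights. Lecture notes, arXiv:1709.05771.
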